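\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\head}[1]{\par\medskip{\bf #1}.\ }

\title{The smallest Hilbert space ideal for products of nuclear and summing operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In 2014 B.~S.~Mityagin asked whether two nuclear operators between Banach spaces always have a product that passes through a trace class operator. O.~I.~Reinov [9] showed that they do not. He also announced there, and proved in [10], that a product of $s_j$-nuclear operators, $0<s_j\le1$, $j=1,\dots,n$, factors through the Schatten class $S_r$ with $1/r=\sum 1/s_j-(n+1)/2$, and that $r$ cannot be lowered. In [11] he obtained, for $(s_j,q_j)$-nuclear factors with $q_j\le s_j$, the Lorentz--Schatten class $S_{r,w}$ with $1/w=\sum 1/q_j-(n+1)/2$. For $q_j=s_j$ this is again $S_r$. The question of sharpness in the Lorentz scale is raised in [12], where sharp examples are given for a single factor and for products in which nuclear and $s$-nuclear factors alternate. For eigenvalues, Lorentz refinements and results on products of summing operators are classical [4, 5, 6, 8].

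We find, for all exponents $0<s_j<\infty$ for which some Schatten class suffices, the {\it smallest quasi-Banach ideal} through which all such products factor. In the range $s_j\le 1$ it is strictly smaller than the classes above as soon as two neighbouring exponents are less than $1$, so it depends on the order of the factors. For $s_j\ge1$ the factorization needs only that the $j$th factor be absolutely $s_j$-summing.

All spaces are complex. The letters $X,Y,Z$ stand for Banach spaces, $H$ for Hilbert spaces, $p'$ for the exponent conjugate to $p$, and $C$ for constants. Let $a_k(U)$ be the singular numbers of $U$. The class $S_{r,w}$ is given by the condition $(2^{m/r}a_{2^m}(U))_{m\ge0}\in l_w$. It increases strictly with $w$, and $S_{r,r}=S_r$.

For $0<s<1$ the class $N_{s,q}$ consists of the operators $\sum_{k\ge1}\lambda_kx_k'\otimes y_k$ with $\|x'_k\|,\|y_k\|\le1$, $\lambda_k\downarrow0$ and $(2^{m/s}\lambda_{2^m})\in l_q$. The $s$-nuclear operators form the class $N_s=N_{s,s}$. For $1\le s<\infty$ an operator is $s$-nuclear if it factors through a diagonal operator $l_\infty\to l_s$. These operators form a Banach ideal $(N_s,\nu_s)$. With $\Pi_s$ denoting the absolutely $s$-summing operators, $N_1\subset N_s\subset\Pi_s\subset\Pi_t$ for $1\le s\le t$. We use the following standard facts [2, 3].

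\begin{itemize}
\item[(A)] If $S\in\Pi_t(Y,Z)$, then $\|Sy\|\le\pi_t(S)\|\langle y,\cdot\rangle\|_{L_t(\mu)}$ for some probability $\mu$ on the unit ball of $Y^*$ (a Pietsch measure). For a finite measure the map $L_\infty\to L_t$ is $t$-summing. Thus every $2$-summing operator has the form $BA$, where $A$ is $2$-summing with values in a Hilbert space. Between Hilbert spaces, $\Pi_2=S_2$.
\item[(B)] $\Pi_p\circ\Pi_q\subset\Pi_u$ if $1/u=1/p+1/q\le1$.
\item[(C)] Let $\mu,\nu$ be probabilities and $1<p<\infty$. A contraction from a subspace of $L_p(\nu)$ to $L_\infty(\mu)$ extends to a contraction on $L_p(\nu)$. The extension has a measurable kernel $K$ with $\|K(\omega,\cdot)\|_{p'}\le1$ for all $\omega$.
\item[(D)] If $V\in S_2$ and $N>0$, then $\|Vx\|\le N^{-1/2}\|V\|_\hs\|x\|$ on a closed subspace of codimension less than $N$.
\end{itemize}

\head{Definition}
Let $\JJ$ be a quasi-Banach ideal of operators on $l_2$. We say that $T:X\to Y$ {\it factors through} $\JJ$ if $T=BUA$ with $U\in\JJ$ and bounded $A:X\to l_2$, $B:l_2\to Y$. The infimum of $\|A\|\,\|U\|_\JJ\|B\|$ is denoted by $\gamma_\JJ(T)$.
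\medskip

Fix $s_1,\dots,s_n\in(0,\infty)$. If $s_j<1$, fix also $q_j\in(0,1)$; otherwise put $q_j=s_j$. With the convention $s_0=2$, set
$$
\phi(s)=\begin{cases}\frac1s-\frac12,&s<1,\\ \min(\frac12,\frac1s),&s\ge1,\end{cases}
\qquad
b(s)=\begin{cases}\frac12,&s<1,\\ \frac12-\phi(s),&s\ge1,\end{cases}
$$
$$
g_j=\begin{cases}\frac12,&s_j<1,\\
\bigl(\min(\frac1{s_j}-\frac12,\ \frac12-\frac1{s_{j-1}})\bigr)_+,&s_j\ge1,\end{cases}
$$
and
\begin{equation}\label{rw}
\frac1r=\sum_{j=1}^n\phi(s_j)-\frac12,\qquad
\frac1w=\frac1r+\sum_{j=1}^{n-1}\min\bigl(g_j,b(s_{j+1})\bigr)+\sum_{j=1}^n\Bigl(\frac1{q_j}-\frac1{s_j}\Bigr).
\end{equation}

\head{Theorem}
{\it Suppose that $1/r>0$. Then $0<w<\infty$, and the following statements hold.

{\rm(i)} Let $T_j:X_j\to X_{j+1}$ belong to $N_{s_j,q_j}$ if $s_j<1$, and to $\Pi_{s_j}$ if $s_j\ge1$. Then $T=T_n\cdots T_1$ factors through $S_{r,w}$. Moreover, $\gamma_{S_{r,w}}(T)$ is at most a constant, depending only on the exponents, times the product of the ideal quasi-norms of the $T_j$.

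{\rm(ii)} If all such products with $T_j\in N_{s_j}$ for $s_j\ge1$ factor through a quasi-Banach ideal $\JJ$, then $S_{r,w}\subset\JJ$.}
\medskip

The assumption $1/r>0$ is necessary for factorization through any $S_p$, $p<\infty$; see the Remark at the end. Two special cases of \eqref{rw} deserve separate statements.

\head{Corollary 1}
{\it Let $0<s_j\le1$ and $1/r=\sum1/s_j-(n+1)/2>0$. Let $d$ be the number of indices $j<n$ with $s_j<1$ and $s_{j+1}<1$. The smallest quasi-Banach ideal through which all products $T_n\cdots T_1$, $T_j\in N_{s_j}$, factor is $S_{r,w}$, where
$$1/w=1/r+d/2.$$
In particular, $S_r$ is optimal if and only if $d=0$.}

\head{Corollary 2}
{\it Let $2\le s_j<\infty$ and $1/r=\sum1/s_j-1/2>0$. Every product of absolutely $s_j$-summing operators factors through $S_r$, and no smaller quasi-Banach ideal has this property.}
\medskip

For $(s_j,q_j)$-nuclear factors our $1/w$ exceeds that of [11] by the same amount $d/2$. The order matters for exponents $s_j\ge1$ too: the triple $(1,4,4)$ gives $S_2$, while $(4,1,4)$ gives $S_{2,4/3}$.

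\head{The exponents}
Both parts of the proof use a recursive form of \eqref{rw}. Put $\alpha_0=\beta_0=-1/2$, $\theta_0=1/2$ and $\alpha_j=\alpha_{j-1}+\phi(s_j)$. Writing $\Delta=1-\theta_{j-1}$, put
\begin{equation}\label{rec}
\begin{aligned}
\beta_j&=\beta_{j-1}+1/q_j,&\theta_j&=1&&(s_j<1),\\
\beta_j&=\beta_{j-1}+\min(1/s_j,\Delta),\quad&\theta_j&=\min\bigl(1/s_j,\max(\Delta,1/2)\bigr)&&(s_j\ge1).
\end{aligned}
\end{equation}
We have $\theta_j<1/2$ exactly when $s_j>2$, and then $\theta_j=1/s_j$. It follows that $g_j=(\theta_j-1/2)_+$. With $g_0=0$, we claim that
$$
\beta_j-\beta_{j-1}=\phi(s_j)+g_j-g_{j-1}+\min(g_{j-1},b(s_j))+1/q_j-1/s_j .
$$
If $s_j<1$, both sides are $1/q_j$. If $s_j\ge1$ and $g_{j-1}=0$, both are $\theta_j$. If $s_j\ge1$ and $g_{j-1}>0$, then $g_j=0$ and both are $\min(1/s_j,1/2-g_{j-1})$. Summation gives
\begin{equation}\label{end}
1/r=\alpha_n,\qquad 1/w=\beta_n-(\theta_n-1/2)_+ .
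\end{equation}
If some $s_j<1$, then $\beta_n\ge1/q_j-1/2>1/2$. Otherwise $1/w\ge1/r$. In both cases $1/w>0$.

\head{An auxiliary class}
We shall add the factors one at a time, keeping track of three parameters. Let $\alpha,\beta>0$ and $1\le\rho<\infty$. We write $R\in\RR(\alpha,\beta,\rho)$ for an operator $R:H\to Y$ if there are mutually orthogonal subspaces $H_m$, $m\ge0$, of dimension $O(2^m)$, and a sequence $\eps\in l_{1/\beta}$, such that $R$ vanishes on $(\bigoplus H_m)^\perp$ and
\begin{equation}\label{class}
\Bigl\|R\sum x_m\Bigr\|\le\bigl\|\bigl(2^{-\alpha m}\eps_m\|x_m\|\bigr)_m\bigr\|_{l_\rho}\qquad(x_m\in H_m).
\end{equation}
This property passes to every $R_1$ with $\|R_1x\|\le C\|Rx\|$.

The blocks $H_m$ will usually come from closed subspaces $W_m$ of codimension $O(2^m)$ with $W_0=H$ and $\|R|_{W_m}\|\to0$. Taking intersections makes the $W_m$ decrease. The {\it associated blocks} $W_m\ominus W_{m+1}$ then have dimension $O(2^m)$, and $R$ vanishes on the orthogonal complement of their sum.

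Call a positive sequence {\it slow} if the ratios of consecutive terms lie in $[2^{-\kappa},2^\kappa]$. Here $\kappa\in(0,1)$ is taken as small as the fixed parameters in each proof require. A bounded sequence $y\ge0$ has the {\it slow majorant}
$$
\tilde y_m=2^{-\kappa m}+\sup_k2^{-\kappa|m-k|}y_k,\qquad \|\tilde y\|_p\le C(1+\|y\|_p)\quad(0<p\le\infty).
$$
In particular, we always take $\eps$ in \eqref{class} to be slow.

The first two lemmas give estimates of the form \eqref{class} in $L_t(\mu)$, where $\mu$ is a probability. The first uses complex interpolation. The second is a weighted version of the Lions--Peetre $J$-method.

\head{Lemma 1}
{\it Let $1\le t\le2$ and let $f:H\to L_t(\mu)$ be bounded. Let $G_m\in L_t(\mu)$ be a pointwise slow sequence, and put $\delta_m=\|G_m\|_t$. Let $N_0\ge1$ and $N_{m+1}\ge\lambda N_m$, where $\lambda>1$. Suppose that $d_m>0$, $d_m\to0$, and
$$
\int|fx|^2(G_m/\delta_m)^{t-2}\,d\mu\le d_m^2\|x\|^2\qquad(x\in W_m),
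$$
where $W_m$ is closed, of codimension at most $N_m$, and $W_0=H$. Then there are mutually orthogonal subspaces $H_m$ with $\dim H_m\le2N_{m+1}$ such that $f$ vanishes on $(\bigoplus H_m)^\perp$ and
$$\Bigl\|f\sum x_m\Bigr\|_t\le C\bigl\|(d_m\|x_m\|)_m\bigr\|_{l_t}\qquad(x_m\in H_m).$$}

{\it Proof}. Round the values of $G_m$ up to powers of $2$. This changes $d_m$ only by a constant factor. Now $G_m/G_k$ takes only the values $2^l$ with $l$ an integer, $|l|\le|m-k|$. Choose $L\ge2$ with $2\sum_{i\ge L}(2i+1)\lambda^{1-i}\le1$.

Put $V_0=H$. Inductively, let $V_m$ consist of those $x\in V_{m-1}\cap W_m$ for which
\begin{equation}\label{orth}
\int_{\{G_m=2^lG_k\}}fx\,\overline{fy}\,(G_mG_k)^{t/2-1}\,d\mu=0\qquad(k\le m-L,\ y\in H_k,\ l\in\mathbb Z),
\end{equation}
and put $H_{m-1}=V_{m-1}\ominus V_m$. By the Cauchy--Schwarz inequality these integrals are continuous functionals of $x\in W_m$. Induction gives
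$$\dim H_{m-1}\le N_m+\sum_{k\le m-L}(2(m-k)+1)\dim H_k\le2N_m.$$
By H\"older's inequality $\|fx\|_t\le d_m\|x\|$ on $W_m$, so $f$ vanishes on $\bigcap V_m$.

It suffices to estimate a finite sum of nonzero $x_m\in H_m$ whose indices are congruent modulo $L$. Put
$$
u_m=d_m\|x_m\|\,G_m/\delta_m,\qquad h_m=fx_m/u_m,\qquad M=\sum(d_m\|x_m\|)^t .
$$
Both $\int u_m^t\,d\mu$ and $\int u_m^t|h_m|^2d\mu$ are at most $(d_m\|x_m\|)^t$. Consider the analytic function $\Phi(z)=\sum u_m^{t(1-z/2)}h_m$ on the strip $0\le\operatorname{Re}z\le1$. For $\operatorname{Re}z=0$ we have $\|\Phi(z)\|_1\le M$. For $z=1+i\tau$ the scalar product of two different summands is a constant multiple of
$$\int fx_m\,\overline{fx_k}\,(G_mG_k)^{t/2-1}(G_m/G_k)^{-it\tau/2}\,d\mu,$$
which is zero by \eqref{orth}. Hence $\|\Phi(1+i\tau)\|_2\le M^{1/2}$. For $\vartheta=2-2/t$ we have $[L_1,L_2]_\vartheta=L_t$ and $\Phi(\vartheta)=\sum fx_m$. Therefore $\|\sum fx_m\|_t\le M^{1-\vartheta/2}=M^{1/t}$. \qed

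\head{Lemma 2}
{\it Let $2<t<v\le\infty$, and let $\Gamma_m>0$ be measurable functions with $\Gamma_{m+1}\ge\lambda\Gamma_m$, where $\lambda>1$. Suppose that each $\varphi_m/\Gamma_m$ has norm at most $M$ both in $L_2(\Gamma_m^t\mu)$ and in $L_v(\Gamma_m^t\mu)$. Then $\|\sum y_m\varphi_m\|_t\le C\|y\|_{l_t}$ for scalar sequences $y$, with $C=C(t,v,\lambda,M)$.}
\smallskip

{\it Proof}. By H\"older's inequality we may assume that $v<\infty$. We estimate $\sum|y_m\varphi_m|$, so we may normalize $y$ and replace $|y|$ by its slow majorant. Put
$$Q=\sum y_m^t\bigl(\Gamma_m^{t-2}|\varphi_m|^2+\Gamma_m^{t-v}|\varphi_m|^v\bigr).$$
Then $\int Q\,d\mu\le C$. At a point where $0<Q<\infty$, the numbers $z_m=y_m\Gamma_mQ^{-1/t}$ satisfy $z_{m+1}\ge\lambda^{1/2}z_m$, and
$$y_m|\varphi_m|\le Q^{1/t}\min\bigl(z_m^{1-t/2},z_m^{1-t/v}\bigr).$$
The two exponents have opposite signs, so $\sum y_m|\varphi_m|\le CQ^{1/t}$. \qed
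\medskip

The next lemma describes the effect of one more factor. Its part (b) is a form of the known estimate for the Weyl numbers of $(s,q)$-nuclear operators [4, 8].

\head{Lemma 3}
{\it Let $R:H\to Y$ belong to $\RR(\alpha,\beta,\rho)$.

{\rm(a)} If $S\in\Pi_t(Y,Z)$, $1\le t<\infty$, then $SR\in\RR(\alpha+\phi(t),\,\beta+\min(1/t,1/\rho'),\,t)$.

{\rm(b)} If $S\in N_{s,q}(Y,Z)$, $s<1$, then $SR\in\RR(\alpha+\phi(s),\,\beta+1/q,\,1)$.

{\rm(c)} If $U\in S_p(H',H)$, then $RU\in\RR(\alpha+1/p,\,\beta+1/p,\,\rho)$.

{\rm(d)} If $\beta>g:=(1/\rho-1/2)_+$, then $R=BU$ with $B$ bounded and $U\in S_{1/\alpha,\,1/(\beta-g)}$.}
\smallskip

{\it Proof}. Put $d_m=2^{-\alpha m}\eps_m$. These numbers decrease at least geometrically. Let $P_m$ be the orthogonal projection onto $H_m$, and let $H^{(m)}=(\bigoplus_{k<m}H_k)^\perp$. Then $\|R|_{H^{(m)}}\|\le Cd_m$.

(a) Let $\mu$ be a Pietsch measure for $S$, and put $fx(\omega)=\langle Rx,\omega\rangle$. It suffices to show that $f:H\to L_t(\mu)$ lies in the stated class. By \eqref{class} and duality, the sequence $(d_m^{-1}\|\omega\circ R|_{H_m}\|)_m$ lies in the unit ball of $l_{\rho'}$ whenever $\|\omega\|\le1$. Let $(G_m(\omega))$ be its slow majorant, and put $\delta_m=\|G_m\|_t$. The sequence $\delta$ is slow. It belongs to $l_p$, $p=\max(t,\rho')$, because $\delta_m\le\|G_m\|_p$ and $\|(G_m(\omega))_m\|_{l_p}\le C$.

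For $x\in H^{(m)}$ we have, pointwise,
\begin{equation}\label{sup}
|fx|\le\sum_{k\ge m}d_kG_k\|x\|\le Cd_mG_m\|x\|.
\end{equation}
Thus $f:H^{(m)}\to L_2(G_m^{t-2}\mu)$ has Hilbert--Schmidt norm at most $Cd_m\delta_m^{t/2}$. By (D) there are subspaces $W_m\subset H^{(m)}$ of codimension $O(2^m)$ in $H$, with $W_0=H$, on which
\begin{equation}\label{two}
\int|fx|^2G_m^{t-2}\,d\mu\le C2^{-m}d_m^2\delta_m^t\|x\|^2 .
\end{equation}
We claim that $f$ satisfies \eqref{class} with exponent $t$ and weights $C2^{-m\phi(t)}d_m\delta_m$. For $t\le2$ this is Lemma 1. For $t>2$ take unit vectors $x_m$ in the associated blocks and apply Lemma 2 with
$$v=\infty,\qquad\Gamma_m=2^{m/t}G_m/\delta_m,\qquad\varphi_m=fx_m/(2^{-m/t}d_m\delta_m).$$
The required bounds are \eqref{sup} and \eqref{two}. H\"older's inequality for $(\eps_m\delta_m)$ now gives (a).

(b) Write $S=\sum\lambda_ky'_k\otimes z_k$ and $\Lambda_m=\sum_{k\ge2^m}\lambda_k$. Using a slow majorant of $(2^{m/s}\lambda_{2^m})$, we see that $(2^{m(1/s-1)}\Lambda_m)\in l_q$. On the subspace of $H^{(m)}$ where $\langle Rx,y'_k\rangle=0$ for all $k<2^m$, we have
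$$\|SRx\|\le\Lambda_m^{1/2}\|Vx\|,\qquad Vx=(\lambda_k^{1/2}\langle Rx,y'_k\rangle)_{k\ge2^m}\in l_2,$$
and $\|V\|_\hs\le Cd_m\Lambda_m^{1/2}$. By (D), $\|SR|_{W_m}\|\le C2^{-m/2}d_m\Lambda_m$ for some $W_m$ of codimension $O(2^m)$, with $W_0=H$. Apply the triangle inequality to the associated blocks.

(c) Choose $W_m\subset H'$ of codimension $O(2^m)$, with $W_0=H'$, such that $UW_m\subset H^{(m)}$ and $\|U|_{W_m}\|\le a_{2^m}(U)$. For $x=\sum x_k$ with $x_k$ in the associated blocks,
$$d_m\|P_mUx\|\le\sum_{k\le m}\frac{d_m}{d_k}\,d_ka_{2^k}(U)\|x_k\|.$$
Since $d_m/d_k\le2^{-\alpha(m-k)/2}$, Young's convolution inequality in $l_\rho$ gives (c).

(d) Put $U=\sum2^{-\alpha m}\eps_m^{1-g/\beta}P_m$. Then $\|Rx\|\le C\|Ux\|$, by H\"older's inequality if $\rho<2$ and by $l_2\subset l_\rho$ otherwise. \qed
\medskip

The induction has to start at the first index with $\alpha_j>0$. The following lemma provides the three possible starts. Part (a) is the splitting of a diagonal used in [11], which goes back to Grothendieck.

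\head{Lemma 4}
{\it {\rm(a)} If $S\in N_{s,q}$ with $s,q<1$, then $S=RA$ with $A\in\Pi_2$ and $R\in\RR(1/s-1,\,1/q-1/2,\,1)$.

Now let $T\in\Pi_p(X,Y)$ and $S\in\Pi_t(Y,Z)$, where $2\le p<\infty$ and $t<\infty$. Put $\beta=1/p+1/t-1/2$.

{\rm(b)} If $p'\le t\le2$, then $ST=RA$ with $A\in\Pi_2$ and $R\in\RR(1/p,\beta,t)$.

{\rm(c)} If $t>2$ and $\beta>0$, then $ST=RA$ with $A$ bounded and $R\in\RR(\beta,\beta,t)$.}
\smallskip

{\it Proof}. (a) Write $S=\sum\lambda_ky'_k\otimes z_k$, and let $\eps\in l_q$ be the slow majorant of $(2^{m/s}\lambda_{2^m})$. For $2^m\le k<2^{m+1}$ put $\eta_k=2^{-m/2}\eps_m^{q/2}$. Then $\eta\in l_2$, so $Ay=(\eta_k\langle y,y'_k\rangle)_k$ is $2$-summing. Put $Re_k=\lambda_k\eta_k^{-1}z_k$. On the $m$th dyadic block of $l_2$ the norm of $R$ is at most $2^{-m(1/s-1)}\eps_m^{1-q/2}$, as required.

(b) If $p=2$, then $t=2$. Write $T=BA$ and $S=B'A'$ as in (A). Then $A'B\in S_2$, and its Schmidt expansion shows that $B'A'B\in\RR(1/2,1/2,2)$.

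Let $p>2$ and $\pi_p(T)\le1$. Let $\nu$ and $\mu$ be Pietsch measures for $T$ and $S$. By (C),
$$\langle Tx,\omega\rangle=\int K(\omega,\xi)\langle x,\xi\rangle\,d\nu(\xi)\quad\mu\text{-a.e.},\qquad\|K(\omega,\cdot)\|_{p'}\le1.$$
Let $\tau_m(\omega)$ be the least $\tau\ge0$ with $\nu\{|K(\omega,\cdot)|>\tau\}\le2^{-m}$. Then $\tau_0=0$ and $\sum2^{-m}\tau_m^{p'}\le2$. Let $(G_m)$ be the pointwise slow majorant of $(2^{-m/p'}\tau_m)$, and put $\delta_m=\|G_m\|_t$. The sequence $\delta$ is slow, and it lies in $l_t$ because $t\ge p'$.

Split $K=K_m^0+K_m^1$, where $K_m^1=K\mathbf 1_{\{|K|>\tau_m\}}$. Since $\tau_k\le2^{k/p'+\kappa|k-m|}G_m$,
\begin{align}
\int|K^1_m|\,d\nu&\le\sum_{k\ge m}2^{-k}\tau_{k+1}\le C2^{-m/p}G_m,\label{k1}\\
\int|K^0_m|^2d\nu&\le\sum_{k<m}2^{-k}\tau_{k+1}^2\le C2^{m(1-2/p)}G_m^2.\label{k0}
\end{align}
We make a change of density. Put
$$\psi(\xi)=1+\sum_m2^{m/p}\int G_m(\omega)^{t-1}|K_m^1(\omega,\xi)|\,d\mu(\omega).$$
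By \eqref{k1}, $\int\psi\,d\nu\le1+C\sum\delta_m^t<\infty$. Regard $K_m^0$ and $K^1_m$ as operators from $L_2(\psi\nu)$ to $L_2(G_m^{t-2}\mu)$. By \eqref{k1} and the Cauchy--Schwarz inequality,
$$|K_m^1h|^2\le C2^{-m/p}G_m\int|K^1_m|\,|h|^2d\nu,$$
so the definition of $\psi$ gives $\|K_m^1\|\le C2^{-m/p}$. In particular $K=K_0^1$ maps $L_2(\psi\nu)$ boundedly into $L_t(\mu)$. By \eqref{k0}, $\|K_m^0\|_\hs^2\le C2^{-2m/p}N_m$, where $N_m=2^m\delta_m^t$. Note that $N_0\ge1$ and $2^{1-2\kappa}\le N_{m+1}/N_m\le2^{1+2\kappa}$. By (D), the operator $f=K$ satisfies the hypothesis of Lemma 1 with
$$d_m=C2^{-m/p}\delta_m^{1-t/2}=CN_m^{-1/p}\delta_m^{t\beta}.$$

The map $Ax=\langle x,\cdot\rangle\in L_2(\psi\nu)$ is $2$-summing. Let $H$ be the closure of its range. The formula $RAx=STx$ defines an operator on $H$ with $\|Rh\|\le C\|Kh\|_t$. Apply Lemma 1 to $K|_H$. For each $i$, merge the boundedly many blocks with $2^i\le N_m<2^{i+1}$. As $(\delta_m^{t\beta})\in l_{1/\beta}$, we obtain (b).

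Together with Lemma 3(d), the case $t=2$ of (b) shows that for $2\le p<\infty$,
\begin{equation}\label{push}
A\in\Pi_2(Y,H),\ T\in\Pi_p(X,Y)\ \Longrightarrow\ AT=UA_1\ \text{ with }U\in S_p,\ A_1\in\Pi_2 .
\end{equation}

(c) Let $\mu$ be a Pietsch measure for $S$, and let $i_u:Y\to L_u(\mu)$ be the natural map. Put $1/v=1/2-1/p$, so that $t<v\le\infty$. By \eqref{push}, $i_2T=UA_1$ with $U\in S_p$. The operator $i_vT$ is $2$-summing, by (B) if $p>2$ and trivially if $p=2$. So $i_vT=BA_2$, where $A_2$ has values in a Hilbert space. Let $H$ be the closure of the range of $A=(A_1,A_2)$. On $H$ the map $f(h_1,h_2)=Uh_1=Bh_2$ is bounded into $L_v(\mu)$ and of class $S_p$ into $L_2(\mu)$. Again $RAx=STx$ defines an operator with $\|Rh\|\le C\|fh\|_t$.

Let $H_m$ be spanned by the singular vectors of $f:H\to L_2(\mu)$ with indices in $[2^m,2^{m+1})$. For unit vectors $x_m\in H_m$ we have $\|fx_m\|_v\le C$ and $\|fx_m\|_2\le\sigma_m:=2^{-m/p}\eps_m$, with a slow $\eps\in l_p$. Since $\beta=1/p+1/t-1/2=1/t-1/v$, Lemma 2 applies to the constants $\Gamma_m=\sigma_m^{-p/t}$ and the functions $\varphi_m=\sigma_m^{-p\beta}fx_m$. It gives \eqref{class} with exponent $t$ and weights $C2^{-\beta m}\eps_m^{p\beta}$. \qed

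\head{Proof of part (i)}
Let $k$ be the first index with $\alpha_k>0$. We show that for $k\le j\le n$,
\begin{equation}\label{ind}
T_j\cdots T_1=RA\quad\text{with $A$ bounded and }R\in\RR(\alpha_j,\beta_j,1/\theta_j).
\end{equation}
Since $\alpha_{k-1}\le0$, either $s_j>2$ for all $j<k$, or $k=2$ and $1\le s_1\le2$. In both cases, for $1\le j<k$, we have $T_j\in\Pi_{p_j}$ with $p_j=1/\phi(s_j)\ge2$, and \eqref{rec} gives $\theta_j=1/p_j$ and $\beta_j=\alpha_j$.

If $s_k>2$, then $k\ge2$ and, by (B), $T_{k-1}\cdots T_1\in\Pi_p$ with $1/p=\sum_{j<k}1/p_j\le1/2$. Lemma 4(c) gives \eqref{ind} for $j=k$.

If $s_k<1$, apply Lemma 4(a) to $T_k$. If $1\le s_k\le2$, then $k\ge2$, and we apply Lemma 4(b) to $T_kT_{k-1}$ with $p=p_{k-1}$ and $t=\max(s_k,p')=1/\theta_k$. In both cases the resulting operator $A$ is $2$-summing. We absorb the remaining factors on its right one by one, using \eqref{push} and Lemma 3(c). Each such factor $T_j$ adds $1/p_j$ to the first two parameters. This again gives \eqref{ind} for $j=k$.

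For $j>k$, use Lemma 3(b) if $s_j<1$, and Lemma 3(a) with $t=1/\theta_j\ge s_j$ if $s_j\ge1$. In the latter case $\phi(t)=\phi(s_j)$ and $\min(\theta_j,\Delta)=\min(1/s_j,\Delta)$, in agreement with \eqref{rec}. This proves \eqref{ind}. Lemma 3(d) and \eqref{end} now give the factorization through $S_{r,w}$.

If the norm estimate failed, there would be products $T^{(i)}$ of factors $T_j^{(i)}$ of ideal quasi-norm $1$ with $\gamma_{S_{r,w}}(T^{(i)})\ge4^{in}$. The operators $\bigoplus_i2^{-i}T_j^{(i)}$, acting between $l_2$-sums, lie in the same ideals by completeness. Their product could not factor through $S_{r,w}$, a contradiction. \qed

\head{The examples}
As in [9, 10, 12], we use unitary matrices with entries of equal modulus, and convolutions. Carleman's function is replaced by the theorem of de~Leeuw, Kahane and Katznelson [1], in the form proved by Nazarov [7] for uniformly bounded orthonormal systems. We need it only for the Walsh system: {\it for every $y\in l_2$ there is a function $h$ with $\|h\|_\infty\le C\|y\|_2$ whose Walsh coefficients satisfy $|\hat h(k)|\ge|y_k|$ for all $k$}.

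Let $\Omega=\{-1,1\}^{\mathbb N}$, with Haar measure and coordinates $\omega_1,\omega_2,\dots$. Let $E_m$, $m\ge0$, be the $2^m$-dimensional space of functions of $\omega_1,\dots,\omega_m$, and let $\mathbb E_m$ be the conditional expectation onto it. We write $E_m^p$ for $E_m$ with the $L_p$-norm. The identity $E_m^\infty\to E_m^s$ has $\nu_s\le1$ for $s\ge1$. Every space $X_j$ in our examples will be one of
$$D=\Bigl(\bigoplus_mE_m^\infty\Bigr)_{l_\infty}\cong l_\infty,\qquad F=L_\infty(\Omega).$$
For $D$, let $J_m$ and $P_m$ be the natural embedding of $E_m$ and the projection onto it. For $F$, put $J_m\xi=\omega_{m+1}\xi$ and $P_mh=\mathbb E_m(\omega_{m+1}h)$; these maps are contractions for every $L_p$-norm. In both cases $P_mJ_k=\delta_{mk}I$. Assign {\it costs} to the passages $Z\to Z'$ as follows:
$$
\begin{array}{c|cccc}
&D\to D&D\to F&F\to D&F\to F\\ \hline
s<1&1/q&1/q&\text{not used}&\text{not used}\\
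s\ge1&1/s&1&0&1-\phi(s)
\end{array}
$$

\head{Lemma 5}
{\it Let $Z\to Z'$ have cost $c$. Let $\eps\ge0$ belong to $l_{1/c}$ if $c>0$, and tend to zero if $c=0$. There is an operator $T:Z\to Z'$, of class $N_{s,q}$ if $s<1$ and of class $N_s$ if $s\ge1$, such that $TJ_m=J_mT^{[m]}$, where
$$\|T^{[m]}\xi\|_2\ge2^{-m\phi(s)}\eps_m\|\xi\|_2\qquad(\xi\in E_m).$$}

{\it Proof}. For $s>2$ let $O_m$ be the identity of $E_m$. For $s\le2$ let $O_m$ be given, in the basis of indicators of atoms, by $2^{-m/2}$ times a Hadamard matrix. Thus $O_m$ is unitary on $E_m^2$. Put $V_m=2^{-m\phi(s)}O_m$. For $s\ge1$ we have $\|V_m:E_m^s\to E_m^\infty\|\le1$. Except in the last case below, take $T=\sum\eps_mJ_mV_mP_m$.

If $s<1$, we may assume that $\eps$ is slow. The entries of $V_m$ are $\pm2^{-m/s}$, so the $m$th term of $T$ is a sum of $2^m$ rank one operators of norm $2^{-m/s}\eps_m$. Hence $T\in N_{s,q}$. From now on let $s\ge1$.

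$D\to D$. The map $(\xi_m)\mapsto(\eps_m\xi_m)$ from $D$ to $(\bigoplus E_m^s)_{l_s}$ is a diagonal operator $l_\infty\to l_s$, and $T$ factors through it.

$D\to F$. The $m$th term has $\nu_s\le\eps_m$, and $\eps\in l_1$.

$F\to D$. The sum over $M\le m<M'$ factors through $\mathbb E_{M'}$ and $E_{M'}^\infty\to E_{M'}^s$, and has $\nu_s\le\sup_{m\ge M}\eps_m$. So the series converges in $N_s$.

$F\to F$, $s>2$. Convolution with $h\in E_M$ has $\nu_s\le\|h\|_{s'}$, by the same factorization. The operator $J_mP_m$ is convolution with $\chi_m=\omega_{m+1}\prod_{i\le m}(1+\omega_i)$. Dividing $\Omega$ according to the first coordinate equal to $-1$, we get
$$\Bigl\|\sum\eps_m2^{-m/s}\chi_m\Bigr\|_{s'}^{s'}\le\sum_k\Bigl(\sum_{m\le k}2^{-(k-m)/s'}\eps_m\Bigr)^{s'}\le C\|\eps\|_{s'}^{s'}.$$
Applied to segments of $\eps\in l_{s'}$, this shows that the series converges in $N_s$.

$F\to F$, $s\le2$. Here $\eps\in l_2$. Choose $0=M_0<M_1<\cdots$ so that the $l_2$-norms $\eta_i$ of $\eps$ on $[M_i,M_{i+1})$ are summable. By the theorem quoted above there is $h_i$ with $\|h_i\|_\infty\le C\eta_i$ whose coefficients at the Walsh functions in $J_mE_m$, $M_i\le m<M_{i+1}$, have modulus at least $2^{-m/2}\eps_m$. Let $T$ be the sum of the convolutions with $(\mathbb E_{M_{i+1}}-\mathbb E_{M_i})h_i$. The series converges in $N_1$, and $T$ is diagonal in the Walsh system, with the required lower bounds. \qed
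\medskip

The last lemma is an exhaustion argument of the kind familiar from Nikishin's factorization theorem.

\head{Lemma 6}
{\it Let $\mathcal E$ be a quasi-Banach lattice of sequences, let $c>e\ge0$, and put $1/w=c-e$. Suppose that every $\eps\ge0$ in $l_{1/c}$ satisfies $\eps\le\eta\zeta$ for some nonnegative $\eta\in l_{1/e}$ and $\zeta\in\mathcal E$. Then $l_w\subset\mathcal E$.}
\smallskip

{\it Proof}. The case $e=0$, where $l_{1/e}=l_\infty$, is trivial. Let $e>0$. There is $M$ such that for $\|\eps\|_{1/c}\le1$ one can take $\|\eta\|_{1/e}\le1$ and $\|\zeta\|_{\mathcal E}\le M$. Indeed, if $\eps^{(i)}$ violated this for $M=4^i$, then $\sup_i2^{-i}\eps^{(i)}$ would violate the hypothesis.

Let $y\ge0$ and $\|y\|_w=1$. Apply this bound to $\eps=y^{wc}=y^{1+we}$. On the set $I=\{m:\eta_m^{1/e}\le2y_m^w\}$ we have $y_m\le2^e\zeta_m$, while $\sum_{m\notin I}y_m^w\le1/2$. Repeat the argument for the part of $y$ outside $I$, and so on. We obtain $y=\sum_{i\ge0}y^{(i)}$ with $\|y^{(i)}\|_{\mathcal E}\le2^eM2^{-i/w}$. By the Aoki--Rolewicz theorem and completeness, $y\in\mathcal E$. \qed

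\head{Proof of part (ii)}
For a chain $X_1\to\cdots\to X_{j+1}$ of spaces $D$ and $F$, compute the cost of the $i$th passage with the exponents $s_i,q_i$. The {\it value} of the chain is the sum of these costs, reduced by $1/2$ if $X_1=D$.

For each $j$ there is a chain of value $\beta_j$ ending in $D$, and a chain of value $\beta_j+1-\theta_j$ ending in $F$. This is clear for $j=0$. If $s_j<1$, extend the previous chain ending in $D$. If $s_j\ge1$, extend the cheaper of the two previous chains for each destination. With $\Delta=1-\theta_{j-1}$, the resulting values are
$$\beta_{j-1}+\min(1/s_j,\Delta)\qquad\text{and}\qquad\beta_{j-1}+\min(1,\Delta+1-\phi(s_j)).$$
The first is $\beta_j$. The second is $\beta_j+1-\theta_j$. Indeed, if $s_j\ge2$ or $\Delta\le1/2$, then $\theta_j=\phi(s_j)$ and $\min(1/s_j,\Delta)=\min(\phi(s_j),\Delta)$. In the remaining case both numbers equal $\beta_{j-1}+1$.

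Fix such a chain for $j=n$, ending in $F$ if $\theta_n>1/2$ and in $D$ otherwise. Let $c$ be the sum of its costs, and let $e\in\{0,1/2,1\}$ be half the number of true statements among ``$X_1=D$'' and ``$X_{n+1}=F$''. By \eqref{end}, $c-e=1/w$.

Let $0\le\eps\in l_{1/c}$. Write $\eps$ as a product of $n$ sequences admissible in Lemma 5 for the successive passages. Zero costs cause no difficulty, since every element of $l_{1/c}$ is the product of a null sequence and another element of $l_{1/c}$. We obtain a product $T=T_n\cdots T_1$ for which all $2^m$ singular numbers of $P_mTJ_m:E_m^2\to E_m^2$ are at least $2^{-m(1/r+1/2)}\eps_m$.

Suppose that $T=BUA$ with $U\in\JJ$. Using the $L_2$-norm on $E_m$, put
$$u_m=2^{-m/2}\|AJ_m\|_\hs,\qquad v_m=\|P_mB\|_\hs .$$
Computing in the Walsh basis gives $u_m\le\|A\|$. Since $P_mB$ passes through $E_m^\infty$, we have $v_m\le\|B\|$. If $X_1=D$, then $\sum u_m^2=\sum_k\|Ae_k\|^2\le\|A\|^2$ by averaging over signs, where $e_k$ are the unit vectors of $l_\infty$. If $X_{n+1}=F$, then $\sum v_m^2\le\|B:l_2\to L_2(\Omega)\|_\hs^2\le\|B\|^2$. Thus $(u_mv_m)\in l_{1/e}$.

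Take $k=\lceil2^m/4\rceil$, so that $3k-2\le2^m$. From
$$a_{3k-2}(P_mTJ_m)\le a_k(P_mB)\,a_k(U)\,a_k(AJ_m)$$
and $a_k(V)\le k^{-1/2}\|V\|_\hs$ we get
\begin{equation}\label{low}
\eps_m\le4u_mv_m\zeta_m,\qquad\zeta_m=2^{m/r}a_{\lceil2^m/4\rceil}(U).
\end{equation}
Let $\mathcal E$ be the quasi-Banach lattice of those $y$ for which $\bigoplus_m2^{-m/r}y_mI_{2^m}\in\JJ$, where $I_N$ is the identity of $l_2^N$. For $y=\zeta$ the singular numbers of this operator are dominated by those of the direct sum of eight copies of $U$. Hence $\zeta\in\mathcal E$. By \eqref{low} and Lemma 6, $l_w\subset\mathcal E$, which means that $S_{r,w}\subset\JJ$. \qed

\bigskip
\centerline{REFERENCES}
\medskip

\noindent
[{\bf 1}] K. de Leeuw, J.-P. Kahane, Y. Katznelson, C. R. Acad. Sci. Paris S\'er. A, {\bf 285} (1977), 1001--1003.\
[{\bf 2}] J. Diestel, H. Jarchow, A. Tonge, {\it Absolutely Summing Operators}, Cambridge Univ. Press, 1995.\
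[{\bf 3}] J. Diestel, J. J. Uhl, {\it Vector Measures}, Amer. Math. Soc., 1977.\
[{\bf 4}] A. Hinrichs, A. Pietsch, Math. Nachr., {\bf 283}:2 (2010), 232--261.\
[{\bf 5}] W. B. Johnson, H. K\"onig, B. Maurey, J. R. Retherford, J. Funct. Anal., {\bf 32} (1979), 353--380.\
[{\bf 6}] H. K\"onig, {\it Eigenvalue Distribution of Compact Operators}, Birkh\"auser, 1986.\
[{\bf 7}] F. L. Nazarov, St. Petersburg Math. J., {\bf 9}:2 (1998), 407--419.\
[{\bf 8}] A. Pietsch, {\it Eigenvalues and $s$-Numbers}, Cambridge Univ. Press, 1987.\
[{\bf 9}] O. I. Reinov, Funktsional. Anal. i Prilozhen., {\bf 51}:4 (2017), 90--91; arXiv:2105.01247.\
[{\bf 10}] O. I. Reinov, Math. Notes, {\bf 107}:2 (2020), 357--362.\
[{\bf 11}] O. I. Reinov, Itogi Nauki i Tekhniki. Sovrem. Mat. Pril. Temat. Obz., {\bf 207} (2022), 107--119; arXiv:2105.02992.\
[{\bf 12}] O. I. Reinov, {\it Remarks on some results of G. Pisier and P. Saab on convolutions}, arXiv:2203.16026.

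\bigskip

\head{Remark}
If $1/r\le0$, then all $s_j\ge1$, and \eqref{low} still holds for the chain $D\to\cdots\to D$ with $\eps_m=(m+1)^{-2c}$. So for $1/r<0$ the product need not factor through a Hilbert space at all. For $1/r=0$ it does, being $2$-summing by (B), but in general it factors through no $S_p$ with $p<\infty$.

We gave no second index to the exponent $s=1$, because $N_{1,q}=N_1$ for $0<q<1$. To see this, divide a nuclear series into finite groups with coefficient sums $O(2^{-i})$. Cut the terms of each group into pieces whose coefficients differ by a factor of at most $2$. The $i$th group then has $l_{1,q}$-quasi-norm $O(2^{-i})$, so the new coefficient sequence lies in $l_{1,q}$. In view of part (ii), the formula quoted from [11] must therefore be read with $q_j=1$ whenever $s_j=1$.

\end{document}
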